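\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Ent}[1]{\mathbb{H}[#1]}
\newcommand{\MI}[2]{I[#1;#2]}
\newcommand{\CSD}[2]{D_{CS}[#1\,\|\,#2]}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An Elementary Converse for\\ Non-Singular Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In channel simulation, a noiseless message and common randomness take the place
of a noisy channel. Flamich, Sriramu and Wagner showed that simulating $n$
i.i.d.\ uses of a non-singular channel costs at least $(1/2-o(1))\ln n$ nats more
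than the mutual information, provided that the information density has finite
variance. We give a short, self-contained proof of their theorem. First, a union
bound and Jensen's inequality reduce the problem to an estimate for a symmetric
random walk with i.i.d.\ steps. Second, that estimate follows from the
Cauchy--Schwarz inequality applied to the signs of the steps. No limit theorem,
large deviations estimate or anti-concentration theorem is invoked. The resulting
bound is explicit, holds at every blocklength, and needs only finite mutual
information.
\end{abstract}

\section{Introduction}
Channel simulation is a form of lossy compression in which the law of the
reconstruction given the source is prescribed. Alice observes $X\sim P_X$ and
sends a binary string to Bob. From this string and a random variable $Z$ known to
both of them, Bob must produce an output $Y$ such that $(X,Y)$ has a given law
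$P_{X,Y}$.

By how much must the expected length of the string exceed $\MI{X}{Y}$? Li and
El~Gamal \cite{LiElGamal} showed that a logarithmic excess always suffices, and
they gave a one-shot lower bound for discrete $Y$. For $n$ i.i.d.\ copies of
$(X,Y)$, Sriramu and Wagner \cite{SriramuWagner} achieved an excess of $o(\ln n)$
for singular channels and $(1/2+o(1))\ln n$ for non-singular ones. Flamich,
Sriramu and Wagner \cite{FSW} then showed that the coefficient $1/2$ is optimal on
arbitrary Polish alphabets. This converse is the subject of the present paper.

Two arguments are given in \cite{FSW}. The first uses Palm distributions and
stochastic dominance to bound the cost by the channel simulation divergence of Goc
and Flamich \cite{GocFlamich}. It then writes the excess as a differential entropy
and studies it through the Lindeberg--Feller theorem. The second assumes an
exponential moment, and uses tilted measures, a typical set and refined large
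deviations bounds.

More recently, Flamich, Hill, Alajaji and Linder \cite[Thm.~4]{FHAL} shortened the
one-shot part of the first argument by means of the bathtub principle. For the
asymptotic part they rely on the expansion of the divergence in \cite{Thesis}. Li
\cite{Li} sharpened the achievability side to a finite-blocklength bound. The
shortest earlier route to the factor $\sqrt n$ that we know of is due to Fan
\cite[Lemmas 2 and 4]{Fan}. It is written for lossy source coding, but its steps
carry over to our setting and leave a bounded remainder. It starts from the
one-shot bound of \cite{FSW}, fixes the output sequence, and estimates the level
sets of the likelihood ratio by a change of measure and the Kolmogorov--Rogozin
inequality \cite{Rogozin}.

Each of these asymptotic converses conditions on $Y^n$, and so has to control a
sum whose terms have different laws. We avoid this by comparing the input with a
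second draw from its posterior. The difference of the two information densities
is a sum of symmetric i.i.d.\ terms, with no conditioning left. This leads to two
results:
\begin{enumerate}
\item A one-shot converse in terms of this difference
(Theorem~\ref{thm:oneshot}). Its first step also yields the one-shot bound of
\cite{FSW} (Corollary~\ref{cor:csd}), which the asymptotic proof no longer needs.
\item An elementary proof of the converse of \cite{FSW}, in a non-asymptotic form
and without the variance assumption (Theorem~\ref{thm:main}).
\end{enumerate}

\section{Preliminaries}
\textit{Notation.}
Entropies, divergences and code lengths are measured in nats. We write
$\Ind[\cdot]$ for an indicator and set $\sgn 0=0$. A real random variable $V$ is
\emph{symmetric} if $V$ and $-V$ have the same law.

\textit{Problem Setup.}
Let $X$ and $Y$ take values in Polish spaces $\mathcal X$ and $\mathcal Y$, with
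$\MI{X}{Y}<\infty$. Fix a jointly measurable density
$(x,y)\mapsto r_y(x)\in[0,\infty)$ of $P_{X,Y}$ with respect to $P_X\times P_Y$.
Then $r_y=dP_{X\mid Y=y}/dP_X$ for $P_Y$-almost every $y$. Moreover, $r_Y(X)>0$
almost surely, and the information density $\ln r_Y(X)$ is integrable with mean
$\MI{X}{Y}$. As in \cite{SriramuWagner,FSW}, the law $P_{X,Y}$ is \emph{singular}
if $r_Y(X)$ is almost surely equal to a function of $Y$, and \emph{non-singular}
otherwise.

A \emph{functional representation} of $(X,Y)$ consists of a random variable $Z$
independent of $X$ and a measurable map $g$ with $Y=g(X,Z)$. For such a
representation, put
\begin{equation*}
p_z(y)=P_X\{x: g(x,z)=y\},\qquad
\Ent{Y\mid Z}=\Exp[-\ln p_Z(Y)]\in[0,\infty].
\end{equation*}
This is the usual conditional Shannon entropy. It is infinite unless $Y$ is
discrete given $Z$.

A \emph{scheme} of blocklength $n$ has common randomness $Z$ independent of $X^n$.
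Its encoder maps $(X^n,Z)$ to a binary string $M$, using a prefix-free set of
strings for each value of $Z$. Its decoder maps $(M,Z)$ to $Y^n$, and we require
$(X^n,Y^n)\sim P_{X,Y}^{\times n}$. Let $nR_n$ be the infimum of the expected
length of $M$ over all schemes. Every scheme is a functional representation of
$(X^n,Y^n)$. By Kraft's inequality, its expected length is at least
$\Ent{M\mid Z}\ge\Ent{Y^n\mid Z}$. Hence a lower bound on $\Ent{Y^n\mid Z}$ that
holds for all functional representations also holds for $nR_n$.

\section{One-Shot Lower Bound}
\begin{definition}[Resampling difference]\label{def:rho}
Given $(X,Y)$, draw $X'$ from $P_{X\mid Y}(\cdot\mid Y)$, so that $X$ and $X'$ are
conditionally i.i.d.\ given $Y$. Define
\begin{equation*}
V=\ln r_Y(X)-\ln r_Y(X'),\qquad \rho=\Exp\big[e^{-|V|}\big]\in(0,1].
\end{equation*}
\end{definition}
Exchanging $X$ and $X'$ shows that $V$ is symmetric. Two i.i.d.\ real random
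variables agree almost surely only if their law is a point mass. Applying this
conditionally on $Y$, we see that
\begin{equation}\label{eq:nonsingular}
\rho<1\quad\text{if and only if}\quad P_{X,Y}\text{ is non-singular}.
\end{equation}

The functional representation enters our argument only through the next lemma,
which is a weighted Bonferroni inequality.

\begin{lemma}\label{lem:union}
Let $u:\mathcal X\times\mathcal Y\to[0,1]$ be measurable and satisfy
\begin{equation}\label{eq:pvalue}
P_X\{x: u(x,y)\le t\}\le t\qquad\text{for all } y\in\mathcal Y,\ t\ge0.
\end{equation}
Then every functional representation satisfies
$\Exp[-\ln u(X,Y)]\le\Ent{Y\mid Z}+1$.
\end{lemma}
\begin{proof}
We may assume that $\Ent{Y\mid Z}<\infty$. Then, for almost every $z$, the output
$g(X,z)$ lies almost surely in the countable set $C_z=\{y:p_z(y)>0\}$. Since $X$
is independent of $Z$, a union bound over $C_z$ gives
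\begin{equation*}
\Prob[u(X,Y)\le t\,p_Z(Y)\mid Z=z]
\le\sum_{y\in C_z}P_X\{x:u(x,y)\le t\,p_z(y)\}
\le\sum_{y\in C_z}t\,p_z(y)= t .
\end{equation*}
Average over $z$ and take $t=e^{-s}$. The variable $L=\ln p_Z(Y)-\ln u(X,Y)$ then
satisfies $\Prob[L\ge s]\le e^{-s}$, so $\Exp[L]\le\int_0^\infty e^{-s}\,ds=1$.
\end{proof}

\begin{theorem}[One-shot converse]\label{thm:oneshot}
Every functional representation of $(X,Y)$ satisfies
\begin{equation*}
\Ent{Y\mid Z}\ge\MI{X}{Y}-\ln\rho-1 .
\end{equation*}
\end{theorem}
\begin{proof}
Assume again that $\Ent{Y\mid Z}<\infty$. Let $w_y(h)=P_X\{x:r_y(x)\ge h\}$ be the
width function of \cite{GocFlamich}, and take
\begin{equation*}
u(x,y)=w_y(r_y(x)),\qquad U=u(X,Y).
\end{equation*}
Condition \eqref{eq:pvalue} is the usual validity of a $p$-value. Indeed, $w_y$ is
non-increasing, so the set $J=\{h:w_y(h)\le t\}$ is either empty or an increasing
union of half-lines $[h_k,\infty)$ with $h_k\in J$. In the second case
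$P_X\{x:r_y(x)\in J\}=\lim_k w_y(h_k)\le t$. Thus Lemma~\ref{lem:union} applies,
and in particular $\ln U$ is integrable.

For $P_Y$-almost every $y$ and all $h>0$, changing measure from $P_X$ to the
posterior gives
\begin{equation*}
h\,w_y(h)
=\Exp\left[\frac{h}{r_y(X')}\,\Ind[r_y(X')\ge h]\,\middle|\,Y=y\right]
\le\Exp\left[e^{-|\ln h-\ln r_y(X')|}\,\middle|\,Y=y\right].
\end{equation*}
Substitute $h=r_y(x)$ and integrate against $P_{X,Y}$ to get
$\Exp[r_Y(X)\,U]\le\rho$. By Lemma~\ref{lem:union} and Jensen's inequality,
\begin{equation*}
\MI{X}{Y}-\Ent{Y\mid Z}-1\le\Exp[\ln (r_Y(X)\,U)]\le\ln\rho .\qedhere
\end{equation*}
\end{proof}

The variable $U$ is borrowed from channel coding. It is the pairwise error
probability in the random-coding union bound of Polyanskiy, Poor and Verd\'u
\cite{PPV}, and the change of measure is also standard there. The resulting
expectation is usually estimated with the Berry--Esseen theorem, as in
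\cite[Lemma~47]{PPV}.

If ties in $U$ are broken at random, as in the work of Elkayam and Feder
\cite{ElkayamFeder}, then Lemma~\ref{lem:union} turns into the one-shot theorem of
\cite{FSW}. The lemma can therefore be seen as a union-bound form of the dominance
arguments in \cite{LiElGamal,FSW,FHAL}.

\begin{corollary}[{\cite[Thm.~III.1]{FSW}}]\label{cor:csd}
Let $\CSD{P_{X\mid Y=y}}{P_X}=-\int_0^\infty w_y(h)\ln w_y(h)\,dh$. Then every
functional representation satisfies
$\Exp_Y\big[\CSD{P_{X\mid Y}}{P_X}\big]\le\Ent{Y\mid Z}$.
\end{corollary}
The corollary is not used below, so its short derivation is left to the Appendix.

\section{Proof of the Asymptotic Result Using a Symmetric Random Walk}
For a block of $n$ letters, the resampling difference is a symmetric random walk.
It remains to show that such a walk is rarely close to the origin. Up to its
constant, the next lemma is a case of the Kolmogorov--Rogozin inequality, but it
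has a direct proof. We adapt the standard argument that a monotone Boolean
function has total influence at most $\sqrt n$ \cite[Ch.~2]{ODonnell}. Testing a
sum against a bounded increasing function is also how concentration inequalities
are obtained in Stein's method \cite[Ch.~3]{CGS}.

\begin{lemma}\label{lem:walk}
Let $V_1,V_2,\ldots$ be i.i.d.\ symmetric real random variables, and let
$S_n=V_1+\dots+V_n$. Then, for all $n\ge1$,
\begin{equation*}
\Exp\big[e^{-|S_n|}\big]\,\Big(1-\Exp\big[e^{-|V_1|}\big]\Big)
\le\frac1{\sqrt{n+1}} .
\end{equation*}
\end{lemma}
\begin{proof}
Let $f(s)=\int_0^s e^{-|t|}\,dt$, so that $|f|\le1$. For real $s$ and $v\ge0$, the
triangle inequality gives
\begin{equation}\label{eq:increment}
f(s+v)-f(s-v)=\int_{-v}^{v}e^{-|s+t|}\,dt\ge 2e^{-|s|}(1-e^{-v}).
\end{equation}
Let $N=\sum_{i=1}^{n+1}\sgn V_i$. Its terms are independent, centred and bounded
by one in absolute value, so $\Exp|N|\le(\Exp[N^2])^{1/2}\le\sqrt{n+1}$. Therefore
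\begin{align*}
\frac1{\sqrt{n+1}}
&\ge\frac{\Exp[N f(S_{n+1})]}{n+1}
  &&\text{since } |f|\le 1\\
&=\Exp[\sgn(V_{n+1})\,f(S_n+V_{n+1})]
  &&\text{since the $V_i$ are i.i.d.}\\
&=\tfrac12\,\Exp\big[f(S_n+|V_{n+1}|)-f(S_n-|V_{n+1}|)\big]
  &&\text{since $V_{n+1}$ is symmetric}\\
&\ge\Exp\big[e^{-|S_n|}\big]\,\Exp\big[1-e^{-|V_{n+1}|}\big]
  &&\text{by \eqref{eq:increment} and independence.}\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Redundancy of non-singular channels]\label{thm:main}
Let $P_{X,Y}$ be non-singular with $\MI{X}{Y}<\infty$, and let $\rho$ be as in
Definition~\ref{def:rho}. For each $n\ge1$, let $Y^n=g_n(X^n,Z_n)$ be any
functional representation of $(X^n,Y^n)\sim P_{X,Y}^{\times n}$. Then $\rho<1$ and
\begin{equation}\label{eq:main}
\Ent{Y^n\mid Z_n}\ge n\MI{X}{Y}+\tfrac12\ln(n+1)+\ln(1-\rho)-1 ,
\end{equation}
and the same lower bound holds for $nR_n$. In particular,
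\begin{equation}\label{eq:limits}
\liminf_{n\to\infty}\frac{\Ent{Y^n\mid Z_n}-\MI{X^n}{Y^n}}{\ln n}\ge\frac12,
\qquad
\liminf_{n\to\infty}\frac{R_n-\MI{X}{Y}}{(\ln n)/n}\ge\frac12 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:nonsingular}, $\rho<1$. The pair $(X^n,Y^n)$ has mutual information
$n\MI{X}{Y}$, likelihood ratio $\prod_i r_{y_i}(x_i)$, and posterior
$\prod_i P_{X\mid Y=y_i}$. Resampling $X^n$ from this posterior produces i.i.d.\
triples $(X_i,X_i',Y_i)$. The resampling difference of the block is therefore
$S_n=V_1+\dots+V_n$, where the $V_i$ are i.i.d.\ copies of the symmetric variable
$V$. Applying Theorem~\ref{thm:oneshot} to the block and then
Lemma~\ref{lem:walk}, we obtain
\begin{equation*}
\Ent{Y^n\mid Z_n}-n\MI{X}{Y}+1
\ge-\ln\Exp\big[e^{-|S_n|}\big]
\ge\ln\big((1-\rho)\sqrt{n+1}\big).
\end{equation*}
This is \eqref{eq:main}. It passes to $nR_n$ because every scheme is a functional
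representation, and dividing by $\ln n$ gives \eqref{eq:limits}.
\end{proof}

\section{Discussion}
The two inequalities in \eqref{eq:limits} are Theorems IV.2 and V.1 of \cite{FSW};
the ratios are the same in bits as in nats. We write lower limits because the
first ratio need not converge for an arbitrary sequence $Z_n$. The finite variance
assumed in \cite{FSW} implies $\MI{X}{Y}<\infty$, so Theorem~\ref{thm:main}
contains both statements.

The channel affects the remainder in \eqref{eq:main} only through $\rho$, which is
often easy to compute. For example, a binary symmetric channel with uniform input
and crossover probability $\delta\in(0,1/2)$ has $1-\rho=2\delta(1-2\delta)$.

When the information density has finite variance, Li \cite[Cor.~9]{Li} gives
functional representations with
$\Ent{Y^n\mid Z_n}\le n\MI{X}{Y}+\frac12\ln n+O(1)$. A Shannon code for $Y^n$ given
$Z_n$ adds at most one bit. For such non-singular channels, therefore,
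\begin{equation*}
nR_n=n\MI{X}{Y}+\tfrac12\ln n+O(1).
\end{equation*}
So the second ratio in \eqref{eq:limits} converges to $1/2$, and the elementary
estimates above lose only a bounded number of nats. We have not tried to optimize
the constant.

\appendices
\section{Additional Computations}
\textbf{Showing Corollary~\ref{cor:csd}:}
Neither this argument nor Lemma~\ref{lem:union} uses $\MI{X}{Y}<\infty$. We need
only the density $r$, without which the divergence is not defined. We use the
randomized probability integral transform \cite{Ruschendorf}: if a real random
variable $W$ has distribution function $F$, and $T$ is independent of $W$ and
uniform on $(0,1)$, then $F(W-)+T\,(F(W)-F(W-))$ is uniform on $(0,1)$.

Take such a $T$ independent of $(X,Z)$, and define
\begin{equation*}
\tilde u((x,\tau),y)=P_X\{x':r_y(x')>r_y(x)\}+\tau\,P_X\{x':r_y(x')=r_y(x)\},
\qquad U_y=\tilde u((X,T),y).
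\end{equation*}
For fixed $y$, the transform applied to $W=-r_y(X)$ shows that $U_y$ is uniform.
Hence $\tilde u$ satisfies \eqref{eq:pvalue} for the source $(X,T)$. Adjoining $T$
to the source does not change $p_z$, so Lemma~\ref{lem:union} gives
\begin{equation}\label{eq:randomized}
\Ent{Y\mid Z}+1\ge\Exp[-\ln U_Y]=\int\Exp[-r_y(X)\ln U_y]\,dP_Y(y),
\end{equation}
where the inner expectation is over $X\sim P_X$ and $T$, with $y$ fixed.

The event $\{r_y(X)\ge h\}$ is contained in $\{U_y\le w_y(h)\}$. Both have
probability $w_y(h)$, so they agree up to a null set. Writing
$r_y(X)=\int_0^\infty\Ind[r_y(X)\ge h]\,dh$ and using Tonelli's theorem, we find
\begin{equation*}
\Exp[-r_y(X)\ln U_y]
=\int_0^\infty\!\!\int_0^{w_y(h)}(-\ln a)\,da\,dh
=\int_0^\infty\big(w_y(h)-w_y(h)\ln w_y(h)\big)\,dh .
\end{equation*}
For $P_Y$-almost every $y$ we have $\int_0^\infty w_y(h)\,dh=\Exp[r_y(X)]=1$, so
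the right-hand side equals $1+\CSD{P_{X\mid Y=y}}{P_X}$. Inserting this in
\eqref{eq:randomized} proves the corollary. \hfill$\square$

\end{document}
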